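\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{Liouville theorems for stable Lane-Emden systems\\ from a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system
\[ -\Delta u=v^p,\qquad -\Delta v=u^\theta\qquad\mbox{in }\IR^N \]
and give a short, self-contained proof of Cowan's Liouville theorem for its positive stable solutions, in the full range of parameters of that theorem. The proof inserts one function, $v^{p/2}$ times a power of $|x|$, into the stability inequality. It needs no $L^1$ regularity theory, no Sobolev inequality and no iteration. One application of the Sobolev inequality then covers all $1\le p\le\theta$ with $\theta>1$, including the biharmonic case $p=1$. Cowan's half space theorem follows by the usual reduction.
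\end{abstract}

\section{Introduction}

This note concerns positive classical solutions of the Lane-Emden system
\begin{equation}\label{eq}
-\Delta u=v^p,\qquad -\Delta v=u^\theta\qquad\mbox{in }\IR^N,
\end{equation}
where throughout $1\le p\le\theta$ and $\theta>1$. For $p=1$ this is the equation $\Delta^2u=u^\theta$ written as a system. Stability is understood as in \cite{Cowan}, following \cite{Mont}.

\begin{dfn}
A smooth positive solution $(u,v)$ of \eqref{eq} is stable if the linearized system
\begin{equation}\label{lin}
-\Delta\zeta=pv^{p-1}\chi,\qquad -\Delta\chi=\theta u^{\theta-1}\zeta
\end{equation}
has a smooth solution with $\zeta,\chi>0$ in $\IR^N$.
\end{dfn}

The statements involve the parameters
\[
\beta:=\frac{2(\theta+1)}{p\theta-1},\qquad
a:=\sqrt{\frac{p\theta(p+1)}{\theta+1}},\qquad
t_0^\pm:=a\pm\sqrt{a^2-a}.
\]
Here $a>1$, and $a\ge p$ because $\theta\ge p$. Put $\delta:=\sqrt{1-1/a}$. Then $1/t_0^\pm=1\mp\delta$, and we have:\\
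(i) $t_0^-<1\le p<t_0^+$;\\
(ii) a number $t>0$ lies in $(t_0^-,t_0^+)$ if and only if $|1-1/t|<\delta$.

\medskip
Our main purpose is to give a new proof of the following result, which is Theorem 1 of \cite{Cowan}.

\begin{thm}[Lane-Emden system]\label{MAIN}
Let $1<p\le\theta$, and assume that either $p\ge2$ or, more generally, $p>2t_0^-$. If
\begin{equation}\label{cond}
N<2+\frac{4(\theta+1)}{p\theta-1}\,t_0^+=2+2\beta t_0^+,
\end{equation}
then \eqref{eq} has no positive stable solution. Condition \eqref{cond} holds whenever $N\le10$.
\end{thm}

A few more lines remove the lower bound on $p$. The case $p=1$ of the next statement is Theorem 2 of \cite{Cowan}, and the whole statement is contained in \cite{DGH}.

\begin{thm}[The fourth order equation and the remaining exponents]\label{ALL}
Let $1\le p\le\theta$ and $\theta>1$. If \eqref{cond} holds, in particular if $N\le10$, then \eqref{eq} has no positive stable solution.
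\end{thm}

In the half space $\IR^N_+=\{x_N>0\}$ we consider
\begin{equation}\label{half}
-\Delta u=v^p,\quad -\Delta v=u^\theta\quad\mbox{in }\IR^N_+,\qquad u=v=0\quad\mbox{on }\partial\IR^N_+ .
\end{equation}
The following statement includes both parts of Theorem 3 of \cite{Cowan}.

\begin{thm}[Lane-Emden system in $\IR^N_+$]\label{HALF}
Let $1<p\le\theta$. If $N-1<2+2\beta t_0^+$, in particular if $N\le11$, then \eqref{half} has no bounded positive classical solution.
\end{thm}

\begin{remark}\label{ten}
The assertions about low dimensions amount to $\beta t_0^+>4$, which can be checked by hand. Let $k:=2/\beta$, so that $k<p$ and $a^2=p(1+k)$. Since $t_0^+=2a-t_0^-$, we must show that $2(a-k)>t_0^-$. If $k\le\frac45$, then $a^2\ge1+k>(k+\frac12)^2$, and so $2(a-k)>1>t_0^-$. If $k>\frac45$, then $a^2>k^2+k>(k+\frac25)^2$. In this case $a>\frac65$, hence $\delta>\frac14$, and $2(a-k)>\frac45>\frac1{1+\delta}=t_0^-$.
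\end{remark}

For the scalar equation $-\Delta u=|u|^{\theta-1}u$, Farina \cite{Farina} proved that stable entire solutions vanish when $\theta$ is below the Joseph-Lundgren exponent. For $p=\theta$, condition \eqref{cond} is exactly his. Stable solutions of $\Delta^2u=u^\theta$ were studied by Wei and Ye \cite{WY}, and the optimal range was found in \cite{DDWW} by means of a monotonicity formula. For the system, the optimal range for radial solutions is given in \cite{CDG}. A proof of nonexistence below the Sobolev hyperbola, without stability, has recently been announced \cite{OAI}. It does not give Theorem \ref{MAIN}, since \eqref{cond} allows supercritical exponents.

The proof of Theorem \ref{MAIN} in \cite{Cowan} starts from an elementary bound on $\int_{B_R}v^p$. It raises the exponent of integrability step by step, alternating between stability and $L^1$ elliptic regularity, until the exponent is close to $\frac{2N}{N-2}t_0^+$. Hajlaoui, Harrabi and Mtiri \cite{HHM} kept this iteration and, by testing with powers of both $u$ and $v$, enlarged the range \eqref{cond} when $\frac43<p<\theta$. Dupaigne, Ghergu and Hajlaoui \cite{DGH} obtained the enlarged range for all $p\ge1$, combining the two test functions with $L^1$ regularity and interpolation. Huang and Zou \cite{HZ} extended this to some exponents below $1$. We do not recover these larger ranges. Our contribution is to show that Theorem \ref{MAIN} requires no gain of integrability at all.

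\subsection{The half space}

Theorem \ref{HALF} has been superseded. Chen, Lin and Zou \cite{CLZ} excluded bounded positive solutions of \eqref{half} for all $p,\theta>1$ in every dimension, and Li and Souplet \cite{LS} required boundedness only on finite strips. We include the short reduction to the full space, which is that of \cite{Cowan}, so that all three theorems of that paper are covered.

\subsection{An outline of the proof}

We use three known facts about \eqref{eq}: the bound $\int_{B_R}v^p\le CR^{N-p\beta}$, Souplet's comparison between $u$ and $v$, and Cowan's scalar stability inequality. Each is proved below in a few lines. The last two combine into an inequality involving $v$ alone,
\[ \delta\,\|\nabla\phi\|_{L^2}\le\|\nabla\phi-\phi\nabla\log v\|_{L^2}. \]
In it we take, up to a cut-off,
\[ \phi=|x|^{-\frac{N-2}2}\big(|x|^\lambda v\big)^t,\qquad \lambda=\frac{N-2}{2s}. \]
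The usual proof of Hardy's inequality splits $\nabla\phi$ into two orthogonal vector fields. For this $\phi$, subtracting $\phi\nabla\log v$ multiplies one of them by $1-1/t$ and the other by $1-1/s$. By (ii), both factors have modulus less than $\delta$ when $t,s\in(t_0^-,t_0^+)$, so $\|\nabla\phi\|_{L^2}$ is bounded by the cut-off error. That error tends to zero if $t=p/2$ and $\lambda<\beta$. The two hypotheses of Theorem \ref{MAIN} say precisely that $t$ and $s$ can be chosen in this way.

Power weights in stability inequalities go back to Simons \cite{Simons}; see \cite{CC} for semilinear equations. The closest antecedent of our test function is in \cite{DGH}. To reach the Joseph-Lundgren curve under additional hypotheses, those authors use near optimizers of Hardy's inequality together with $(|x|^\beta v)^{(p+1)/2}$ and its analogue for $u$, in an iteration of De Giorgi type. Here both exponents are lowered. The power $p/2$ makes the elementary bound on $\int_{B_R}v^p$ sufficient, and the rate $\lambda<\beta$ makes iteration unnecessary.

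\section{Proof of Theorems \ref{MAIN} and \ref{ALL}}

We write $\av{f}{R}$ for the average of $f$ over $B_R=\{|x|<R\}$, and $\|\cdot\|$ for the norm of $L^2(\IR^N)$. Constants $C$ do not depend on $R$. Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ in $B_1$, and let $\psi_R(x):=\psi(x/R)$.

The first two lemmas do not involve stability. The first goes back to \cite{SZ,MP}.

\begin{lemma}\label{avg}
If $(u,v)$ is a positive solution of \eqref{eq}, then for all $R>0$
\[ \av{v^p}{R}\le CR^{-p\beta},\qquad \av{u^\theta}{R}\le CR^{-2-\beta}. \]
In particular $N\ge3$.
\end{lemma}

\begin{proof}
Let $U:=\av{u^\theta}{R}^{1/\theta}$ and $V:=\av{v^p}{R}^{1/p}$. Test $-\Delta u=v^p$ with $\psi_R$. The averages of the superharmonic function $u$ are nonincreasing in the radius, so Jensen's inequality gives
\[ R^2V^p\le C\av{u}{2R}\le C\av{u}{R}\le CU. \]
In the same way $R^2U^\theta\le CV$. Eliminating $U$ we get $V^{p\theta-1}\le CR^{-2(\theta+1)}$, and both bounds follow. If $N\le2$, the second bound would give $\int_{B_R}u^\theta\to0$ as $R\to\infty$, which is impossible.
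\end{proof}

The next inequality, and the auxiliary function in its proof, are from Souplet \cite{Souplet}; the case of unbounded solutions is in Phan \cite{Phan}.

\begin{lemma}\label{point}
If $(u,v)$ is a positive solution of \eqref{eq}, then $u^{\theta+1}\le\frac{\theta+1}{p+1}v^{p+1}$ in $\IR^N$.
\end{lemma}

\begin{proof}
Let $\sigma:=\frac{\theta+1}{p+1}\in[1,\theta]$, $c:=\sigma^{-1/(p+1)}$ and $w:=cu^\sigma-v$. The claim is that $w\le0$. Since $\sigma\ge1$, $c\sigma=c^{-p}$ and $\theta=\sigma-1+\sigma p$,
\[ \Delta w\ge u^\theta-c\sigma u^{\sigma-1}v^p=c^{-p}u^{\sigma-1}\big((cu^\sigma)^p-v^p\big). \]
Thus $\Delta w\ge0$ where $w>0$, and so $w_+=\max\{w,0\}$ is subharmonic. For $R>|x|$, the mean value inequality on $B_R(x)\subset B_{2R}$ gives
\[ w_+(x)\le C\av{u^\sigma}{2R}\le C\av{u^\theta}{2R}^{\sigma/\theta}. \]
By Lemma \ref{avg} the right side tends to $0$ as $R\to\infty$.
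\end{proof}

Stability enters only through the next lemma. Inequality \eqref{stab} and its proof are as in \cite{Cowan}; see also \cite{CG,DFS}.

\begin{lemma}\label{key}
A positive stable solution of \eqref{eq} satisfies
\begin{equation}\label{stab}
\sqrt{p\theta}\int u^{\frac{\theta-1}2}v^{\frac{p-1}2}\phi^2\le\int|\nabla\phi|^2\qquad\mbox{for all }\phi\in C_c^1(\IR^N).
\end{equation}
Any positive solution of \eqref{eq} for which \eqref{stab} holds satisfies
\begin{equation}\label{K}
\delta\,\|\nabla\phi\|\le\|\nabla\phi-\phi\nabla\log v\|\qquad\mbox{for all }\phi\in C_c^1(\IR^N).
\end{equation}
\end{lemma}

\begin{proof}
For smooth $f>0$, expanding the square and integrating by parts gives
\begin{equation}\label{id}
\|\nabla\phi-\phi\nabla\log f\|^2=\|\nabla\phi\|^2-\int\frac{-\Delta f}{f}\,\phi^2 .
\end{equation}
The left side is nonnegative. Taking $f=\zeta$ and $f=\chi$ and averaging, we find
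\[ \|\nabla\phi\|^2\ge\frac12\int\Big(pv^{p-1}\frac\chi\zeta+\theta u^{\theta-1}\frac\zeta\chi\Big)\phi^2, \]
and \eqref{stab} follows from the arithmetic-geometric mean inequality. Next, by Lemma \ref{point},
\[ \sqrt{p\theta}\,u^{\frac{\theta-1}2}v^{\frac{p-1}2}\ge a\,\frac{u^\theta}{v}=a\,\frac{-\Delta v}{v}. \]
So \eqref{stab} shows that for $f=v$ the last integral in \eqref{id} is at most $\frac1a\|\nabla\phi\|^2$. Since $\delta^2=1-\frac1a$, this is \eqref{K}.
\end{proof}

We come to the main step, in which the system plays no further role.

\begin{prop}\label{hardy}
Let $N\ge3$ and let $v>0$ be a smooth function on $\IR^N$ satisfying \eqref{K}. Suppose that for some $t\in(t_0^-,t_0^+)$
\begin{equation}\label{decay}
\av{v^{2t}}{R}\le CR^{-2t\beta}\qquad\mbox{for all }R\ge1.
\end{equation}
Then $N\ge2+2\beta t_0^+$.
\end{prop}

\begin{proof}
Let $H:=\frac{N-2}2$ and suppose that $H<\beta t_0^+$. Choose $s\in(t_0^-,t_0^+)$ so close to $t_0^+$ that $\lambda:=H/s<\beta$. By (ii),
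\[ \kappa:=\max\big\{|1-1/t|,\ |1-1/s|\big\}<\delta. \]
For $R\ge2$ let $\xi:=\psi_R-\psi_{1/(2R)}$, a cut-off which vanishes near the origin and equals $1$ for $1/R\le|x|\le R$. Define
\[ g:=|x|^{t\lambda-H}v^t,\qquad \phi:=g\xi,\qquad E:=H\phi\,\frac{x}{|x|^2},\qquad W:=\nabla\phi+E. \]
Since $\operatorname{div}(x/|x|^2)=2H/|x|^2$, integration by parts gives
\[ \int W\cdot E=H\int\Big(\frac12\nabla(\phi^2)\cdot\frac{x}{|x|^2}+H\frac{\phi^2}{|x|^2}\Big)=0, \]
and hence $\|\nabla\phi\|^2=\|W\|^2+\|E\|^2$.

Differentiating $\phi$ we obtain $W=t\phi\nabla\log v+\frac tsE+g\nabla\xi$. As $\nabla\phi=W-E$, this can be written
\[ \nabla\phi-\phi\nabla\log v=\Big(1-\frac1t\Big)W-\Big(1-\frac1s\Big)E+\frac1t\,g\nabla\xi. \]
By orthogonality, the first two terms on the right together have norm at most $\kappa\|\nabla\phi\|$. Therefore \eqref{K} yields
\[ (\delta-\kappa)\|E\|\le(\delta-\kappa)\|\nabla\phi\|\le\frac1t\,\|g\nabla\xi\|. \]
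Now $g^2/|x|^2=|x|^{2t\lambda-N}v^{2t}$. Moreover $|\nabla\xi|\le C/|x|$, and $\nabla\xi$ vanishes outside the annuli $\frac1{2R}\le|x|\le\frac1R$ and $R\le|x|\le2R$. Squaring the last inequality, we get
\[ \int_{1/R<|x|<R}|x|^{2t\lambda-N}v^{2t}\le CR^{-2t\lambda}\sup_{B_1}v^{2t}+CR^{2t\lambda}\av{v^{2t}}{2R}. \]
By \eqref{decay} and $0<\lambda<\beta$, the right side tends to $0$ as $R\to\infty$. This contradicts $v>0$.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{MAIN}.}
Let $(u,v)$ be a positive stable solution and take $t=p/2$. By (i) and the hypothesis on $p$, we have $t_0^-<t<t_0^+$. Lemma \ref{avg} gives $N\ge3$ and \eqref{decay}, and Lemma \ref{key} gives \eqref{K}. Proposition \ref{hardy} now contradicts \eqref{cond}. The assertion for $N\le10$ is Remark \ref{ten}.\hfill$\Box$

\medskip
When $p\le2t_0^-$ the choice $t=p/2$ is not allowed, and we take $t=1$ instead. The required estimate comes from Nash's interpolation, with a power of the cut-off absorbed in the manner of \cite{HHM,DGH}.

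\begin{lemma}\label{L2}
If a positive solution of \eqref{eq} satisfies \eqref{K}, then $\av{v^2}{R}\le CR^{-2\beta}$ for all $R>0$.
\end{lemma}

\begin{proof}
Recall that $N\ge3$. Let $\phi:=v\psi_R^{(N+2)/2}$ and $I:=\|v\psi_R^{N/2}\|$. Since $\nabla\phi-\phi\nabla\log v=v\nabla\big(\psi_R^{(N+2)/2}\big)$, inequality \eqref{K} gives $\|\nabla\phi\|\le CI/R$. We have $v\psi_R^{N/2}=\phi^{\frac N{N+2}}v^{\frac2{N+2}}$, so the H\"older and Sobolev inequalities give
\[ I\le\|\phi\|_{L^{2N/(N-2)}}^{\frac N{N+2}}\|v\|_{L^1(B_{2R})}^{\frac2{N+2}}\le C\Big(\frac IR\Big)^{\frac N{N+2}}\|v\|_{L^1(B_{2R})}^{\frac2{N+2}}. \]
Hence $I\le CR^{-N/2}\|v\|_{L^1(B_{2R})}$, and so $\av{v^2}{R}\le C\av{v}{2R}^2$. Finally $\av{v}{2R}\le\av{v^p}{2R}^{1/p}\le CR^{-\beta}$ by Lemma \ref{avg}.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{ALL}.}
A positive stable solution satisfies \eqref{stab}, hence \eqref{K}, by Lemma \ref{key}. By Lemma \ref{L2} and (i), Proposition \ref{hardy} applies with $t=1$ and contradicts \eqref{cond}.\hfill$\Box$

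\begin{remark}\label{only}
The argument shows that, under \eqref{cond}, no positive solution of \eqref{eq} satisfies \eqref{stab}.
\end{remark}

\section{The problem on the half space}

We quote one result, which is proved by moving planes (see \cite[Proposition 1.2]{LS}, and \cite{Dancer} for earlier work): \emph{if $p,\theta>1$ and $(u,v)$ is a bounded positive classical solution of \eqref{half}, then $u_{x_N}>0$ and $v_{x_N}>0$ in $\IR^N_+$.}

\medskip
\noindent\textbf{Proof of Theorem \ref{HALF}.}
Let $(u,v)$ be such a solution. Adding a dummy variable if $N=1$, we may assume $N\ge2$. The pair $(\zeta,\chi)=(u_{x_N},v_{x_N})$ is a positive solution of \eqref{lin} in $\IR^N_+$. The proof of Lemma \ref{key} therefore gives \eqref{stab} for all $\phi\in C_c^1(\IR^N_+)$.

Write $x=(x',x_N)$. As $j\to\infty$, the translates $(u,v)(x',x_N+j)$ increase to a bounded positive pair $(\bar u,\bar v)(x')$. By interior elliptic estimates the convergence holds in $C^2_{\rm loc}(\IR^N)$, so $(\bar u,\bar v)$ solves \eqref{eq} in $\IR^{N-1}$.

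Take $\varphi\in C_c^1(\IR^{N-1})$, $L>0$ and $\eta\in C_c^1(\IR)$ with $\int\eta^2=1$. For large $j$ we may use $\phi=\varphi(x')\,\eta((x_N-j)/L)$ in \eqref{stab}. Dividing by $L$ and letting $j\to\infty$, we obtain
\[ \sqrt{p\theta}\int_{\IR^{N-1}}\bar u^{\frac{\theta-1}2}\bar v^{\frac{p-1}2}\varphi^2\le\int_{\IR^{N-1}}|\nabla\varphi|^2+\frac1{L^2}\int_\IR(\eta')^2\int_{\IR^{N-1}}\varphi^2. \]
Letting $L\to\infty$, we see that $(\bar u,\bar v)$ satisfies \eqref{stab} in $\IR^{N-1}$. This contradicts Remark \ref{only} in dimension $N-1$.\hfill$\Box$

\end{document}
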